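# On return probabilities in $\mathbb Z\wr\mathbb Z$ and one-dimensional Lifshitz tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_n$ be the probability that simple random walk on $\mathbb Z\wr\mathbb Z$ is at the identity at time $n$. Pittet and Saloff-Coste showed that $-\log r_{2n}$ has order $n^{1/3}(\log n)^{2/3}$. We determine $r_{2n}$ up to a factor $1+o(1)$: it is equivalent to $Cn^{1/6}(\log n)^{1/3}e^{-S_n}$, with $S_n$ explicit. This identifies the polynomial correction left open by Elvey Price and Guttmann, and shows that the form they used for the exponential factor must be modified.

The result follows from a theorem on the Anderson model on $\mathbb Z$. For every non-degenerate single-site law that is not too thin at its lower edge, we determine the integrated density of states near the bottom of the spectrum up to a bounded factor. This factor converges whenever the edge is not an atom, in particular for uniform disorder. We also obtain exact asymptotics for the annealed heat kernel and for all infinite lamp groups of polynomial growth, and a Gumbel law for the ground state energy.

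## 1 Introduction

Return probabilities on amenable groups of exponential growth, and the Lifshitz tails of random Schrödinger operators, are two classical sources of stretched exponentials. Both come from a path that confines itself to a small region because each site it visits has a price. Large deviation theory gives the leading term of the logarithm. Asymptotics for the quantities themselves are much rarer. Revelle [20] obtained them for the lamplighter group, where every visited site has the same price.

For $\mathbb Z\wr\mathbb Z$ the price of a site grows with the time spent there. Pittet and Saloff-Coste [19] proved that $-\log r_{2n}\asymp n^{1/3}(\log n)^{2/3}$. Elvey Price and Guttmann [5] studied the cogrowth sequence $16^nr_{2n}$ on the basis of the form
$$r_{2n}\sim c\,\kappa^{\,n^{1/3}(\log n)^{2/3}}\,n^{g},\tag{1.1}$$
and recorded the exponent $g$ as unknown.

We settle this question, which resembles one that Addario-Berry, Corsini, Maitra and Ünel [1] study for plane trees weighted by $e^{-\mu\cdot\text{height}}$, with $\mu$ depending on the size $n$. They split the partition function according to the height $m$, evaluate the relevant terms up to $1+o(1)$, and apply Laplace's method to an exponent close to $\mu m+\pi^2n/m^2$. In our problem the penalty $\mu$ becomes a function of the local time, and the height is replaced by an energy $E$, which plays the role of $\pi^2/m^2$.

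**Model definition.** Let $V$ be a random variable in $[0,\infty)$ that is not almost surely zero, and let $(V_k)_{k\in\mathbb Z}$ be independent copies of it. The *Anderson Hamiltonian* acts on $\ell^2(\mathbb Z)$ by
$$(H\psi)_k=(2+V_k)\psi_k-\psi_{k-1}-\psi_{k+1}.$$
Its *integrated density of states* and its *partition function* are
$$N(E)=\mathbb E\langle\delta_0,\mathbf 1_{(-\infty,E]}(H)\delta_0\rangle,\qquad Z(t)=\int e^{-tE}\,dN(E).$$
Write $H_L$ for the submatrix of $H$ indexed by $\{1,\dots,L\}$, and $\lambda_L$ for its smallest eigenvalue. We use two standard facts [18]: $N$ is continuous, and for each $E$ the proportion of eigenvalues of $H_L$ in $(-\infty,E]$ tends to $N(E)$ almost surely.

Define the *penalty*, the *action* and the *exponent* by
$$\mu(s)=-\log\mathbb E e^{-sV},\qquad A(E)=2\int_0^\infty\Big(\frac{\mu(s)}s-E\Big)_+^{1/2}ds,\qquad S(t)=\min_{E>0}\{tE+A(E)\}.$$
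Our standing assumption is that
$$\mu(s)=O(s^\varepsilon)\quad\text{as }s\to\infty,\text{ for every }\varepsilon>0.\tag{1.2}$$
Since $\mu(s)\le1-\log\mathbb P(V\le1/s)$, this holds under the usual hypothesis that $\mathbb P(V\le v)$ is at least a power of $v$ for small $v$. It forces $0$ to lie in the support of $V$, so $V$ is not constant. No moment or density is assumed.

For $\alpha,\kappa>0$ we also set
$$A_{\alpha,\kappa}(E)=2\int_0^\infty\Big(\frac{\alpha\log(\kappa s)}s-E\Big)_+^{1/2}ds .$$

**Notation.** We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ eventually stays between two positive constants. The letters $c,C$ denote positive constants that may depend on the law of $V$ and may change between lines. For small $w>0$, a quantity is $\tilde O(w^a)$ if it is $O(w^{a-\varepsilon})$ for every $\varepsilon>0$, uniformly in the other variables.

### 1.1 Results on wreath products

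Let $\Gamma$ be a group with a finite symmetric generating set $\Sigma$, and put $d=|\Sigma|+2$. Simple random walk on $\Gamma\wr\mathbb Z$ chooses uniformly among $d$ moves: the lamplighter steps left or right, or multiplies the current lamp by an element of $\Sigma$. For $\Gamma=\mathbb Z$ we take $\Sigma=\{\pm1\}$.

**Theorem 1.1** (Return probability on $\mathbb Z\wr\mathbb Z$). *There is a constant $C>0$ such that*
$$r_{2n}\sim C\,n^{1/6}(\log n)^{1/3}e^{-S_n},\qquad\text{where}\qquad S_n=\min_{E>0}\Big\{\frac{nE}2+A_{1/2,\,4\pi}(E)\Big\}.$$
*Moreover,*
$$S_n=\Big(\frac{3\pi^2n}8\Big)^{1/3}\Big(\log n+\frac12\log\log n+\frac12\log\frac\pi3+o(1)\Big)^{2/3}.\tag{1.3}$$

The second term of $S_n$ has order $n^{1/3}(\log n)^{-1/3}\log\log n$. Hence (1.1) holds for no choice of $c$, $\kappa$ and $g$. Once the exponential factor is corrected, the power of $n$ is $1/6$, as for the lamplighter group, and an extra $(\log n)^{1/3}$ appears. The next result shows that this prefactor does not depend on the lamps.

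**Theorem 1.2** (Lamps of polynomial growth). *Let $\Gamma$ be infinite and of polynomial growth, with adjacency operator $\mathrm{Adj}$. Let the law of $V$ be the spectral measure of $|\Sigma|-\mathrm{Adj}$ at the identity. Then, for some $C>0$, simple random walk on $\Gamma\wr\mathbb Z$ satisfies*
$$r_{2n}\sim C\,n^{1/6}(\log n)^{1/3}e^{-S(2n/d)}.$$

Both theorems are proved in Section 5.

### 1.2 Results on the bottom of the spectrum

All our results rest on the following one.

**Theorem 1.3** (Exact Lifshitz tail). *Under (1.2), we have $N(E)\asymp e^{-A(E)}$ as $E\downarrow0$. If in addition $\mathbb P(V=0)=0$, then there is a constant $C_V\in(0,\infty)$ such that*
$$N(E)\sim C_V\,e^{-A(E)}.$$

The first statement is proved in Section 3 and the second in Section 4. The constant $C_V$ is characterized in Section 4.2, but we have no closed form for it.

**Corollary 1.4** (Uniform disorder). *If $V$ is uniform on $[0,\kappa]$, then $N(E)\sim Ce^{-A_{1,\kappa}(E)}$ for some $C>0$.*

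*Proof.* Here $\mu(s)=\log(\kappa s)+O(e^{-\kappa s})$, so $A-A_{1,\kappa}$ has a finite limit by Proposition B.1(2). ∎

**Theorem 1.5** (The partition function). *Suppose that $\mu(s)=\alpha\log s+O(1)$ as $s\to\infty$, with $\alpha>0$. Then, as $t\to\infty$,*
$$Z(t)\sim\frac{2\sqrt\pi}{3}\,C_V\sqrt{S(t)}\;e^{-S(t)},\qquad S(t)\sim(3\pi^2\alpha^2t)^{1/3}(\log t)^{2/3}.$$

**Theorem 1.6** (Fluctuations of the ground state). *Assume (1.2) and $\mathbb P(V=0)=0$. Then, for every $x\in\mathbb R$,*
$$\lim_{L\to\infty}\mathbb P\big(A(\lambda_L)-\log(C_VL)<x\big)=\exp(-e^{-x}).$$

These two theorems are proved in Sections 5 and 6.

### 1.3 Related work and discussion

The link with [1] is the Feynman–Kac formula. It expresses $Z(t)$ as an integral over closed walks of duration $t$ on $\mathbb Z$, in which a site with local time $s$ is charged $\mu(s)$. A cyclic shift turns a closed walk into the contour of a plane tree, so a constant charge is a penalty on the height. For constant $\mu$ our action is $\pi\mu/\sqrt E$, and $tE+A(E)$ becomes $\mu m+\pi^2t/m^2$ at $E=\pi^2/m^2$. Taking $\mu=\frac13\log n$ and $t=n/2$ in that expression already predicts the leading term of (1.3). The sharp input in [1] comes from a closed formula for the number of trees of bounded height. No such formula is available here, and Theorem 1.3 takes its place.

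For infinite lamp groups, and for lattice potentials with no atom at a finite lower edge, the rigorous results we know of concern logarithms. The Lifshitz exponent on the lattice is proved in [23]. Building on the theory of Donsker and Varadhan [4], Biskup and König [3] found the leading term of $\log N(E)$ and of the logarithm of the annealed moments, in every dimension, under a scaling assumption on $\mu$. Saloff-Coste and Zheng [21] obtained leading constants for walks on wreath products. Recent work on lamplighters over trees [2] and on Galton–Watson trees [9] is also at the logarithmic scale. To our knowledge, neither $r_{2n}$ on $\mathbb Z\wr\mathbb Z$ nor $N(E)$ for uniform disorder was known even up to a polynomial factor.

In the physics literature, Luck and Nieuwenhuizen [14] derived an expansion of $\log N(E)$ in a logarithmic variable for power-law edges. When the edge is an isolated atom they found periodic amplitudes [17], so we do not expect that the condition $\mathbb P(V=0)=0$ can simply be dropped. For continuum operators whose potential is the derivative of a subordinator, the density of states is governed by a second-order differential equation. Kotani [11] used it to prove precise asymptotics for Poisson potentials, and an integral of the same form as $A$ arises from the WKB analysis of that equation; see also [8]. A general lattice model has no such equation.

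Several of our tools are classical. Counting eigenvalues with a Riccati variable goes back to Schmidt [22] and to Frisch and Lloyd [6]. The correspondence between wreath products and random operators appears in [13] and, following Grabowski and Virág, in [12]. The smoothing in Section 4.1 is borrowed from Fourier proofs of renewal and Tauberian theorems. McKean [16] proved a Gumbel law for white noise potentials. For bounded densities, Germinet and Klopp [7] proved Poisson statistics at the edge for eigenvalues unfolded by $N$. Theorem 1.6 makes that change of variable explicit and needs no density.

**Organization of the rest of the paper.** Section 2 expresses $r_n$ through $N$, and $N$ through a hitting time of a Markov chain. Sections 3 and 4 estimate that hitting time. Section 5 carries out Laplace's method, and Section 6 treats the ground state. Appendices A and B contain the computations on exponentially tilted laws and on the action.

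## 2 Encoding walks and eigenvalues

**Lemma 2.1.** *Let the law of $V$ be the spectral measure of $|\Sigma|-\mathrm{Adj}$ at the identity of $\Gamma$. Then $r_n=\int(1-E/d)^n\,dN(E)$.*

*Proof.* The number of closed walks of length $j$ in $\Gamma$ is $\mathbb E(|\Sigma|-V)^j$. Project a closed walk in $\Gamma\wr\mathbb Z$ to a closed path in $\mathbb Z$ with steps in $\{-1,0,1\}$. A path with $j_x$ zero steps at each site $x$ has $\prod_x\mathbb E(|\Sigma|-V_x)^{j_x}$ preimages. Summing over paths gives $d^nr_n=\mathbb E\langle\delta_0,(d-H)^n\delta_0\rangle$. ∎

For $E\ge0$, consider the Markov chain on the circle $\mathbb R\cup\{\infty\}$ given by
$$z_k=\frac{z_{k-1}}{1+z_{k-1}}+V_k-E,\qquad T=T_E=\min\{k\ge0:z_k\in(-\infty,-1]\}.\tag{2.1}$$
It starts from $z_0=\infty$ unless a subscript on $\mathbb P$ or $\mathbb E$ says otherwise. On $(-1,\infty]$ the update is increasing in $z_{k-1}$ and decreasing in $E$. From a finite $z>-1$ the increment is $V-E-z^2/(1+z)$.

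For $E>0$, any run of $\lceil4/E\rceil$ steps with $V_k\le E/2$ forces $T$ to occur. Hence $\mathbb ET<\infty$.

Let $\psi_k=\det(H_k-E)$, with $\psi_0=1$. Expanding the determinant gives $1+z_k=\psi_k/\psi_{k-1}$. By Sylvester's criterion,
$$T>k\iff\lambda_k>E.\tag{2.2}$$
Since $\lambda_k\ge2-2\cos\frac\pi{k+1}$, we have $\mathbb ET\to\infty$ as $E\downarrow0$.

**Lemma 2.2** (Counting eigenvalues). *For $E>0$ and $k\ge1$,*
$$\frac1{\mathbb ET+1}\le N(E)\le\frac1{\mathbb ET},\qquad\mathbb P(T\le k)\le(k+1)N(E).$$

*Proof.* Cut $\{1,\dots,L\}$ from left to right into blocks, ending each block as soon as its submatrix has an eigenvalue at most $E$. The successive lengths are independent copies of $T$. Deleting the last site of each complete block leaves a matrix whose eigenvalues all exceed $E$. By interlacing, the number of eigenvalues of $H_L$ in $(-\infty,E]$ is at most the number of complete blocks. The law of large numbers gives the upper bound.

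For the lower bound, skip one site after each block. The ground states of the blocks have disjoint, non-adjacent supports, so $\langle\psi,H_L\psi\rangle\le E\|\psi\|^2$ on their span. The min-max principle gives $N(E)\ge1/(\mathbb ET+1)$. The same argument with blocks of fixed length $k$ gives the last inequality. ∎

Define the occupation measure
$$\nu_E(\cdot)=\frac1{\mathbb ET}\,\mathbb E\sum_{k=0}^{T-1}\mathbf 1\{z_k\in\cdot\}.$$

**Lemma 2.3.** *As $E\downarrow0$, $\nu_E$ converges weakly to an atomless probability measure $\nu$ on $(0,\infty)$, which is invariant for the chain with $E=0$.*

*Proof.* Let $P_E$ be the transition operator and let $\varphi$ be continuous on the circle. Then
$$\int(P_E\varphi-\varphi)\,d\nu_E=\frac{\mathbb E\varphi(z_T)-\varphi(\infty)}{\mathbb ET}\longrightarrow0 .$$
Also $P_E\varphi$ converges uniformly to the continuous function $P_0\varphi$. So every limit point $\nu$ is $P_0$-invariant.

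Now take $E=0$. The arc $[0,\infty]$ is absorbing. From $(-1,0)$, a run of small values of $V$ leads to $(-\infty,-1]$, and the next step lands in $[0,\infty]$. Thus every point enters $[0,\infty]$ with positive probability, and invariance gives $\nu([0,\infty])=1$.

The map $z\mapsto z/(1+z)$ is $(1+a)^{-2}$-Lipschitz on $[a,\infty)$ for each $a\ge0$. For some $a>0$ we have $V_k\ge a$ infinitely often. So two trajectories in $[0,\infty]$ driven by the same $V_k$ approach each other, and $\nu$ is unique.

Finally we use a classical argument of Furstenberg. Suppose $\nu$ has atoms, and consider the finite set of atoms of maximal mass. By invariance, almost surely each of them has a preimage in that set under $z\mapsto z/(1+z)+V$. This map is increasing, so it fixes each point of the set. That makes $V$ constant, a contradiction. ∎

## 3 The density of states up to constants

To reach $(-\infty,-1]$, the chain must cross a neighbourhood of $0$. There its increment is close to $V-w$, where $w=z^2+E$. We tilt each step by an amount that depends on $w$.

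The function $\mu(s)/s$ decreases strictly from $\mathbb EV\in(0,\infty]$ to $0$. Let $p(w)$ be its inverse, with $p(w)=0$ for $w\ge\mathbb EV$. Computing the area of $\{(z,s):s>0,\ z^2+E<\mu(s)/s\}$ in two ways gives $A(E)=\int_{\mathbb R}p(z^2+E)\,dz$. For $\delta>0$, put
$$A_\delta(E)=\int_{-\delta}^{\delta}p(z^2+E)\,dz.$$
By monotone convergence, as $E\downarrow0$,
$$A(E)-A_\delta(E)\longrightarrow a_\delta:=\int_{|z|>\delta}p(z^2)\,dz\le2\int_0^{p(\delta^2)}\sqrt{\mu(s)/s}\,ds<\infty.\tag{3.1}$$

For $0<w<\mathbb EV$ we have $\mathbb Ee^{-p(w)(V-w)}=1$. Let $\mathbb Q_w$ be the probability measure with density $e^{-p(w)(V-w)}$, and use the same symbol for its expectation. Set
$$m(w)=\mathbb Q_w[w-V],\qquad b(w)=\mathbb Q_w[(V-w)^2].$$
Lemma A.1 shows that $p'=-p/m$, that $\mathbb Q_w(V-w>x)\le e^{-p(w)x}$, and that for small $w$
$$\begin{gathered}c/w\le p=\tilde O(w^{-1}),\quad p'=\tilde O(w^{-2}),\quad p''=\tilde O(w^{-3}),\\ 0<1/m=\tilde O(w^{-1}),\quad b/m=\tilde O(w),\quad(b/m)'=\tilde O(1).\end{gathered}\tag{3.2}$$

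### 3.1 Sub- and supersolutions

Let $\delta\le1/3$ be small and let $0<E\le\delta^2$. For $|z|\le2\delta$ and $w=z^2+E$, define
$$q_E(z)=z\,p'(w)\Big(\frac{b(w)}{m(w)}-z^2\Big),$$
$$\Phi_E(z)=\int_{-\delta}^z\big(p(y^2+E)+q_E(y)\big)dy,\qquad\Psi_E(z)=\int_0^z(y^2+E)^{-1/4}dy.$$
By (3.2), $q_E=\tilde O(w^{-1/2})$ and $q_E'=\tilde O(w^{-1})$. Also $|\Psi_E(z)|\le2\sqrt{|z|}$. The function $q_E$ is odd, so
$$\Phi_E(\delta)=A_\delta(E).\tag{3.3}$$
This cancellation is why Theorem 1.3 has no prefactor.

Let $h^\pm=\exp(-\Phi_E\pm\Psi_E)$ on $[-2\delta,2\delta]$, extended continuously by constants on both sides. For $\delta$ small we have $\Phi_E'\mp\Psi_E'\ge c/w$ on this interval, so both functions are non-increasing.

**Proposition 3.1.** *If $\delta$ is small enough, then for $0<E\le\delta^2$ and $|z|\le\delta$,*
$$\mathbb E_zh^+(z_1)\le h^+(z),\qquad\mathbb E_zh^-(z_1)\ge h^-(z).$$

*Proof.* Put $X=V-w$ and $\Xi=1+|X|/w$. Under $\mathbb Q_w$, the variable $\Xi$ has exponential tails, uniformly in $w$. The increment of the chain is
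$$D=X+\frac{z^3}{1+z}=X+z^3+O(w^2),\qquad|D|\le w\,\Xi.$$

Suppose first that $X\le w^{9/10}$, so that $\Xi\le2w^{-1/10}$. For $y$ between $z$ and $z+D$ we have $y^2+E\asymp w$, and the second derivative of $y\mapsto p(y^2+E)$ is $\tilde O(w^{-2})$. Taylor's formula gives
$$\begin{aligned}\Phi_E(z+D)-\Phi_E(z)&=(p+q_E)D+zp'D^2+\tilde O(w)\,\Xi^3=pX+\Delta+\tilde O(w)\,\Xi^3,\\ \Psi_E(z+D)-\Psi_E(z)&=w^{-1/4}X+O(w)\,\Xi^2,\end{aligned}$$
where
$$\Delta=pz^3+q_EX+zp'X^2=\tilde O(w^{1/2})\,\Xi^2 .$$
Apart from $pX$, all the terms on the far right of these expansions are uniformly small. Therefore
$$\frac{h^\pm(z+D)}{h^\pm(z)}=e^{-pX}\Big(1-\Delta\pm w^{-1/4}X+\tilde O(w)\,\Xi^4\Big).\tag{3.4}$$

If $X>w^{9/10}$, monotonicity bounds the ratio by its value at $X=w^{9/10}$, which is at most $2\exp(-cw^{-1/10})$. The event $\{X>w^{9/10}\}$ also contributes only $O(w)$ to $\mathbb Q_w[\Xi^4]$. By the choice of $q_E$,
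$$\mathbb Q_w[\Delta]=pz^3-q_Em+zp'b=z^3(p+mp')=0.$$
Taking expectations in (3.4), we obtain
$$\frac{\mathbb E_zh^\pm(z_1)}{h^\pm(z)}=1\mp w^{-1/4}m+\tilde O(w).$$
By (3.2), $w^{-1/4}m\ge cw^{4/5}$. This dominates the error term, since $w\le2\delta^2$ is small. ∎

For the rest of Sections 3 and 4 we fix such a $\delta$, also small enough that $\nu((\delta,\infty))>0$.

### 3.2 The crossing probability

Let $u_E(z)$ be the probability that the chain started at $z\in\mathbb R$ visits $(-\infty,-1]$ before $[\delta,\infty)$, time $0$ included. It is non-increasing in $z$ and non-decreasing in $E$. It vanishes on $[\delta,\infty)$, and $u_E(z)=\mathbb E_zu_E(z_1)$ on $(-1,\delta)$. We use two normalizations:
$$g_E=e^{\Phi_E}u_E\ \text{ on }[-2\delta,2\delta],\qquad v_E=e^{A_\delta(E)}u_E\ \text{ on }(0,\infty).$$
For $0<\zeta\le\delta$, define the window $W_\zeta=[-\zeta-2\zeta^2,-\zeta]$.

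**Lemma 3.2** (Comparison). *For $0<E\le\zeta^2/2$ and $-\zeta\le z\le\delta$,*
$$e^{-3\sqrt\zeta}\big(h^-(z)-h^-(\delta)\big)\inf_{W_\zeta}g_E\ \le\ u_E(z)\ \le\ e^{3\sqrt\zeta}\,h^+(z)\sup_{W_\zeta}g_E .$$
*Moreover, $c\le g_E\le C$ on $W_\delta$ and $g_E\le C$ on $[-\delta,\delta]$, uniformly in $0<E\le\delta^2/2$.*

*Proof.* The chain leaves $(-\zeta,\delta)$ almost surely. Since $-\zeta/(1-\zeta)-E\ge-\zeta-2\zeta^2$, it lands in $W_\zeta\cup[\delta,\infty)$. Both inequalities hold on that set, because $|\Psi_E|\le3\sqrt\zeta$ on $W_\zeta$ and $h^-$ is non-increasing. They extend to $(-\zeta,\delta)$ by Proposition 3.1 and optional stopping, all the functions being bounded.

On $W_\delta$, the function $\Phi_E$ is bounded uniformly in $E$. Also $u_E\ge c$ there, since $\lceil2/\delta^2\rceil$ steps with $V_k\le\delta^2/2$ complete the crossing. The last bound follows by taking $\zeta=\delta$. ∎

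*Proof of the first statement of Theorem 1.3.* The chain started at $\infty$ makes exactly one last visit to $[\delta,\infty]$ before $T$. Summing over the time of that visit and using the Markov property gives
$$1=\mathbb E\sum_{k<T}\mathbf 1\{z_k\in[\delta,\infty]\}\,P_Eu_E(z_k).$$
Equivalently,
$$\frac{e^{A_\delta(E)}}{\mathbb ET}=\mathbb E_{\nu_E}\big[\mathbf 1\{z_0\in[\delta,\infty]\}\,v_E(z_1)\big].\tag{3.5}$$
On the event in (3.5) we have $z_1\ge\delta/2$. By Lemma 3.2 and (3.3), $v_E\le C$ on $[\delta/2,\infty)$. So (3.5) is bounded above.

Next, $\mathbb P_\nu(z_0>\delta>z_1)>0$ for the chain with $E=0$. Otherwise the stationary chain would never leave $(\delta,\infty)$, whereas a run of small values of $V$ takes it below $\delta$. Choose $\eta\in(0,\delta/2)$ with $\mathbb P_\nu(z_0>\delta,\ z_1<\delta-\eta)>0$.

Lemma 3.2 and the bound $(\log h^-)'\le-c$ give $v_E(\delta-\eta)\ge c$. By monotonicity of $v_E$ and Lemma 2.3, (3.5) is bounded below as $E\downarrow0$. Lemma 2.2 and (3.1) finish the proof. ∎

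## 4 Convergence of the amplitude

Throughout this section $\mathbb P(V=0)=0$. The tilted chain makes nearly deterministic steps, so $g_E$ could oscillate with a period of one step. We rule this out in a single well-chosen window, and then use Lemma 3.2 to carry the conclusion across the origin.

### 4.1 Finding a flat window

**Proposition 4.1.** *For every $\varepsilon>0$ there are arbitrarily small $\zeta>0$ such that*
$$\sup_{W_\zeta}g_E-\inf_{W_\zeta}g_E\le\varepsilon\qquad\text{for all }0<E\le\zeta^3.$$

*Proof.* We may assume $\varepsilon<1$. Choose a Schwartz probability density $K$ with $\int_{|y|>\varepsilon}K\le\varepsilon$ whose Fourier transform is supported in some interval $[-R,R]$, $R\geq 1$.

Write $w=\zeta^2$, $p=p(w)$, $\mathbb Q=\mathbb Q_w$ and $Y=p(V-w)$. By Lemma A.2, we may let $\zeta\to0$ along a sequence on which
$$\mathbb Q[1-\cos\xi Y]\ge a\xi^2\quad\text{for }|\xi|\le R,\qquad\text{with }1/a=\tilde O(1).\tag{4.1}$$
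Note that $Y\ge-pw$, that $pw$ and $\mathbb Q|Y|$ are $\tilde O(1)$, and that $\mathbb Q[e^Y]=1$. Set
$$B=\zeta^{-1/4},\qquad\theta=B^{-2},\qquad M=B^{3/4}.$$
All the estimates below are uniform in $0<E\le\zeta^3$.

**Step 1: freezing the coefficients.** For $x\in\mathbb R$, put $G(x)=e^{x+\Phi_E(-\zeta)}u_E(-\zeta+x/p)$. Monotonicity of $u_E$ gives
$$G(x+y)\le e^yG(x)\qquad(y\ge0).\tag{4.2}$$
Let $|x|\le B$ and $z=-\zeta+x/p$. Then $|z+\zeta|\le CB\zeta^2$ and $|z^2+E-w|\le CB\zeta^3$. By (3.2), $\Phi_E'(z)=p+B\,\tilde O(\zeta^{-1})$, and so $\Phi_E(z)-\Phi_E(-\zeta)=x+o(1)$. Hence
$$G(x)=(1+o(1))\,g_E(-\zeta+x/p)\le C_0\qquad(|x|\le B),\tag{4.3}$$
where $C_0$ does not depend on $\varepsilon$.

The increment of the chain from $z$ differs from $V-w$ by at most $CB\zeta^3$, which is less than $\theta/p$ for small $\zeta$. The equation $u_E(z)=\mathbb E_zu_E(z_1)$ and monotonicity therefore give
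$$e^{-\theta}\,\mathbb Q[G(x+Y+\theta)]\le G(x)\le e^{\theta}\,\mathbb Q[G(x+Y-\theta)].$$

Let $\tilde G=G\mathbf 1_{[-B,B]}$ and $|x|\le B/2$. We always have $x+Y-\theta\ge-B$. By (4.2), the event $\{x+Y-\theta>B\}$ contributes at most $C_0e^{x-B}\mathbb Q[e^Y]\le C_0e^{-B/2}$ to the last expectation. Thus
$$\mathbb Q[\tilde G(x+Y+\theta)]-C\theta\le\tilde G(x)\le\mathbb Q[\tilde G(x+Y-\theta)]+C\theta.\tag{4.4}$$

**Step 2: smoothing.** The function $f=\tilde G*K$ is bounded by $C_0$ and has Lipschitz constant at most $C_0\|K'\|_1$. Convolve (4.4) with $K$ and use $\int_{|y|>B/4}K=O(\theta)$. This gives
$$|f(x)-\mathbb Q[f(x+Y)]|\le C_K\theta\qquad(|x|\le B/4).$$
Let $(U_t)$ be a compound Poisson process of rate $1$ whose jumps have the $\mathbb Q$-law of $Y$, and put $\bar f(x)=\mathbb Ef(x+U_M)$. The probability that $|U_t|$ exceeds $B/8$ by time $M$ is at most $8M\,\mathbb Q|Y|/B=o(1)$. Dynkin's formula, stopped at that exit time, yields
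$$|f(x)-\bar f(x)|\le C_KM\theta+o(1)=o(1)\qquad(|x|\le B/8).$$

By (4.1), the characteristic function of $U_M$ has modulus at most $e^{-Ma\xi^2}$ on $[-R,R]$. Fourier inversion, Cauchy–Schwarz and Plancherel's identity give
$$\|\bar f'\|_\infty\le C\|\tilde G\|_2\Big(\int\xi^2e^{-2Ma\xi^2}d\xi\Big)^{1/2}\le CB^{1/2}(Ma)^{-3/4}=B^{-1/16}\,\tilde O(1).$$
The interval $[-2pw-1,1]$ has length $\tilde O(1)$. So the oscillation of $f$ on it tends to $0$.

**Step 3: removing the smoothing.** For $x\in[-2pw,0]$, (4.2) and the choice of $K$ give
$$f(x+\varepsilon)\le e^{2\varepsilon}G(x)+C_0\varepsilon,\qquad f(x-\varepsilon)\ge(1-\varepsilon)e^{-2\varepsilon}G(x).$$
So the oscillation of $G$ on $[-2pw,0]$ is at most $C\varepsilon+o(1)$, with $C$ independent of $\varepsilon$. This interval corresponds to $W_\zeta$ in (4.3). Since $\varepsilon$ was arbitrary, the proposition follows. ∎

**Corollary 4.2.** *There is $\gamma\in(0,\infty)$ such that*
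$$\lim_{\eta\downarrow0}\ \limsup_{E\downarrow0}\ \sup_{|z|\le\eta}|g_E(z)-\gamma|=0.$$

*Proof.* Take $\varepsilon$ and $\zeta\le\delta/2$ as in Proposition 4.1. As $E\downarrow0$, the quantity $u_E(-\zeta)$ is monotone and $\Phi_E(-\zeta)$ converges. Hence $g_E(-\zeta)$ has a limit $\gamma_\zeta\le C$.

For $|z|\le\zeta$ and $E\le\zeta^3$, we have $|\Psi_E(z)|\le2\sqrt\zeta$ and $\Phi_E(\delta)-\Phi_E(z)\ge c/\zeta$. Lemma 3.2 then gives
$$\limsup_{E\downarrow0}\sup_{|z|\le\zeta}|g_E(z)-\gamma_\zeta|\le C\big(\varepsilon+\sqrt\zeta+e^{-c/\zeta}\big).$$
The right side can be made arbitrarily small. So $g_E(0)$ converges to some $\gamma$, and the stated limit holds. Lemma 3.2 with $\zeta=\delta$ shows that $\gamma>0$. ∎

### 4.2 Identifying the constant

*Proof of the second statement of Theorem 1.3.* For $0<z<\delta$, the difference $\Phi_E(\delta)-\Phi_E(z)$ converges to a continuous function $\Theta(z)$ as $E\downarrow0$. The functions $v_E$ are therefore locally uniformly bounded on $(0,\infty)$, and they are non-increasing.

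By Helly's theorem, every sequence $E\downarrow0$ has a subsequence along which $v_E$ converges to a right-continuous function $v$ at its continuity points. By monotonicity, $v_E(y_E)\to v(y)$ whenever $y_E\to y$ and $v$ is continuous at $y$. We claim that
$$v=0\text{ on }[\delta,\infty),\qquad\lim_{z\downarrow0}e^{-\Theta(z)}v(z)=\gamma,\qquad v(z)=\mathbb E\,v\Big(\frac z{1+z}+V\Big)\text{ on }(0,\delta).\tag{4.5}$$
The first property is clear, and the second follows from Corollary 4.2. For all but countably many $z$, both $z$ and, almost surely, $z/(1+z)+V$ are continuity points of $v$. For these $z$, the third property follows from the equation for $u_E$ by bounded convergence. Right-continuity extends it to all $z\in(0,\delta)$.

The limit is unique. Suppose $v$ and $\tilde v$ are two subsequential limits, and let $\varepsilon>0$. By (4.5), $v\le(1+\varepsilon)\tilde v$ on $(0,\eta]\cup[\delta,\infty)$ for some $\eta>0$. The chain with $E=0$ leaves $(\eta,\delta)$ almost surely, and it stays above $\eta/2$ up to and including its exit time. Optional stopping extends the inequality to $(\eta,\delta)$. Letting $\varepsilon\downarrow0$ and exchanging the roles gives $v=\tilde v$.

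Now consider (3.5). By Lemma 2.3, the pair $(z_0,z_1)$ converges in law to a pair whose marginals both equal $\nu$. As $\nu$ has no atoms, it does not charge $\delta$, $\infty$, or the discontinuities of $v$. The integrand is bounded, so (3.5) converges. With Lemma 2.2 and (3.1), we conclude that
$$N(E)\,e^{A(E)}\longrightarrow C_V:=e^{a_\delta}\,\mathbb E_\nu\big[\mathbf 1\{z_0>\delta\}\,v(z_1)\big].$$
This constant is positive and finite by the first statement. ∎

## 5 The partition function, and asymptotics of return probabilities

We use the following remark twice. Suppose two non-negative functions of $E$ blow up at $0$, and their difference tends to a constant as $E\downarrow0$. After adding $tE$, their minima differ by that constant plus $o(1)$ as $t\to\infty$. Indeed both minima are $o(t)$, so the minimizers tend to $0$.

*Proof of Theorem 1.5.* The hypothesis implies (1.2) and $\mathbb P(V=0)=0$. Take $\delta$ as in Proposition B.1, and let $E_t$ minimize the convex function $F_t(E)=tE+A_\delta(E)$ on $(0,\delta^2]$. By (3.1) and the remark, $S(t)=F_t(E_t)+a_\delta+o(1)$.

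The equation $A_\delta'(E_t)=-t$ and Proposition B.1(1) give
$$E_t\sim\Big(\frac{\pi\alpha\log t}{3t}\Big)^{2/3},\qquad S(t)\sim3tE_t,\qquad F_t''(E)\sim\frac{3t}{2E_t}\ \text{ whenever }E\sim E_t.\tag{5.1}$$
This proves the stated equivalent of $S(t)$.

Put $\sigma_t^2=2E_t/(3t)$, so that $\sigma_t=o(E_t)$. Then $F_t(E_t+\sigma_tx)-F_t(E_t)\to x^2/2$ for each $x$. By convexity, this difference is at least $(|x|-1)/4$ on its whole domain once $t$ is large.

Integration by parts gives $Z(t)=t\int_0^\infty e^{-tE}N(E)\,dE$. The range $E>\delta^2$ contributes at most $e^{-\delta^2t}$, which is negligible. By Theorem 1.3, $N(E)e^{A_\delta(E)}$ is bounded on $(0,\delta^2]$ and tends to $C_Ve^{-a_\delta}$ at $0$. Dominated convergence yields
$$Z(t)\sim C_V\,t\sigma_t\sqrt{2\pi}\,e^{-S(t)}=C_V\sqrt{4\pi tE_t/3}\;e^{-S(t)}.$$
Since $tE_t\sim S(t)/3$, this is the claim. ∎

*Proof of Theorem 1.2.* Let $k\ge1$ be the degree of growth of $\Gamma$. By Varopoulos's theorem (see [10]), simple random walk on $\Gamma$ returns at time $2n$ with probability $\asymp n^{-k/2}$. The probability at time $2n+1$ is no larger. Now $\mathbb Ee^{-sV}$ is the return probability after a Poisson number of steps with mean $|\Sigma|s$. Hence $\mu(s)=\frac k2\log s+O(1)$, and Theorem 1.5 applies.

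With $t=2n/d$, we have
$$\int_0^d(1-E/d)^{2n}dN(E)=t\int_0^d(1-E/d)^{2n-1}N(E)\,dE.$$
The ratio $(1-E/d)^{2n-1}/e^{-tE}$ is at most $e$ on $[0,d]$. It tends to $1$ uniformly on $[0,2E_t]$, because $tE_t^2\to0$. The preceding proof therefore shows that this integral is equivalent to $Z(t)$.

It remains to treat $E>d$ in Lemma 2.1. If every closed walk in $\Gamma$ has even length, then $r_n=0$ for odd $n$. The compactly supported measure $dN$ is then symmetric about $d$, and $r_{2n}\sim2Z(t)$.

Otherwise some word of odd length $j$ represents the identity. Let $\rho$ be the right regular representation of $\Gamma$. Telescoping along that word gives $2\|\varphi\|\le j\max_{\sigma\in\Sigma}\|\varphi+\rho(\sigma)\varphi\|$ for all $\varphi\in\ell^2(\Gamma)$. Hence $|\Sigma|+\mathrm{Adj}\ge2/j^2$, and the spectrum of $H$ lies in $[0,2d-2/j^2]$. The range $E>d$ is then exponentially small, and $r_{2n}\sim Z(t)$.

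In both cases $\sqrt{S(t)}$ is equivalent to a constant times $n^{1/6}(\log n)^{1/3}$. ∎

*Proof of Theorem 1.1.* Here $d=4$, $t=n/2$, and $V=2-2\cos\vartheta$ with $\vartheta$ uniform on $[0,2\pi]$. Thus
$$\mathbb Ee^{-sV}=e^{-2s}I_0(2s)=(4\pi s)^{-1/2}\big(1+O(1/s)\big),$$
where $I_0$ is the modified Bessel function. By Proposition B.1(2) and the remark, $S(n/2)-S_n$ converges. The first statement now follows from Theorem 1.2.

By (5.1), $E_t\sim(\pi\log n/(3n))^{2/3}$. For any $E\sim E_t$, parts (2) and (3) of Proposition B.1 give
$$A_\delta(E)=\frac{\beta_n+o(1)}{\sqrt E},\qquad\beta_n=\frac\pi3\Big(\log n+\frac12\log\log n+\frac12\log\frac\pi3\Big).$$
For a constant $\beta>0$, the minimum of $tE+\beta/\sqrt E$ is $3(t\beta^2/4)^{1/3}$, attained at $E=(\beta/2t)^{2/3}$. Evaluate $F_t$ at $E_t$ for a lower bound, and at $(\beta_n/2t)^{2/3}\sim E_t$ for an upper bound. This gives $F_t(E_t)=3\big(t(\beta_n+o(1))^2/4\big)^{1/3}$. Since $S_n=F_t(E_t)+O(1)$, we obtain (1.3). ∎

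## 6 Fluctuations of the ground state

*Proof of Theorem 1.6.* Define $E$ by $A(E)=\log(C_VL)+x$. Then $E\to0$, and $LN(E)\to e^{-x}$ by Theorem 1.3. By (2.2), the probability in the theorem is $\mathbb P(T_E>L)$. It therefore suffices to show that $N(E)T_E$ converges in law to a standard exponential variable as $E\downarrow0$.

Let $R=\lceil1/E\rceil$ and $E'=E+\pi^2E^2$. By (3.2), $A_\delta'(E)=\tilde O(E^{-3/2})$ and $A_\delta(E)\ge cE^{-1/2}$. So Theorem 1.3 gives $N(E')\sim N(E)$ and $R^2N(E)\to0$.

We use the standard IMS localization. Let $\chi(j)=\sqrt{2/(R+1)}\,\sin\frac{\pi j}{R+1}$ on $\{1,\dots,R\}$, extended by zero, and let $(\chi_i)_{i\in\mathbb Z}$ be its translates. For finitely supported real $\psi$ we have $\sum_i\|\chi_i\psi\|^2=\|\psi\|^2$ and
$$\sum_i\langle\chi_i\psi,H\chi_i\psi\rangle=\langle\psi,H\psi\rangle+2\Big(1-\cos\frac\pi{R+1}\Big)\sum_j\psi_j\psi_{j+1}\le\langle\psi,H\psi\rangle+\pi^2E^2\|\psi\|^2.$$
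So if $\lambda_L\le E$, some subinterval with at most $R$ sites has lowest eigenvalue at most $E'$.

Now fix $y>0$ and take $L=\lfloor y/N(E)\rfloor$. Cover $\{1,\dots,L\}$ by $(1+o(1))L/R^2$ blocks of $R^2$ sites, with consecutive blocks sharing $R$ sites. For each block, the event that its lowest eigenvalue exceeds $E'$ is increasing in the potential. The Harris inequality (see [15]) and Lemma 2.2 give
$$\mathbb P(T_E>L)\ge\big(1-(R^2+1)N(E')\big)^{(1+o(1))L/R^2}\longrightarrow e^{-y}.$$
On the other hand, $N(E)\,\mathbb ET_E\le1$. So the laws of $N(E)T_E$ are tight, and every limit stochastically dominates the standard exponential law while having mean at most $1$. Every limit therefore equals that law. ∎

## Appendix A. Estimates on the tilted laws

Put $I(s)=\mu(s)-s\mu'(s)$. Since $\mu$ is strictly concave and $\mu(0)=0$, the function $I$ is positive and increasing. It satisfies $I'(s)=-s\mu''(s)$ and $(\mu(s)/s)'=-I(s)/s^2$.

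**Lemma A.1.** *We have $p'=-p/m$ and $\mathbb Q_w(V-w>x)\le e^{-px}$ for $x\ge0$. The bounds (3.2) hold as $w\downarrow0$.*

*Proof.* The tail bound is immediate from the density of $\mathbb Q_w$. Since $\mathbb Q_w[V]=\mu'(p)$, we have $m=w-\mu'(p)=I(p)/p$. Hence $p'=-p^2/I(p)=-p/m$.

Take $w$ small enough that $p\ge1$. Then $pw=\mu(p)\ge\mu(1)$, and (1.2) gives $p=\tilde O(w^{-1})$. Also $I(1)/p\le m\le w$. This proves the bounds on $p$, $1/m$ and $p'$.

As $V\ge0$, the tail bound gives $\mathbb Q_w|V-w|^k=O(w^k)$ for each $k$. Up to sign, $\mu''(p)$ and $\mu'''(p)$ are cumulants of $V$ under $\mathbb Q_w$, so they are $O(w^2)$ and $O(w^3)$. Since $b=m^2-\mu''(p)=O(w^2)$, we get
$$m'=1-\mu''(p)p'=\tilde O(1),\qquad b'=2mm'-\mu'''(p)p'=\tilde O(w),\qquad p''=\frac{p(1+m')}{m^2}.\tag{A.1}$$
The remaining bounds follow. ∎

**Lemma A.2** (Avoiding resonances). *Suppose $\mathbb P(V=0)=0$, and fix $R\ge1$. Along some sequence $w\to0$ there are numbers $a>0$ with $1/a=\tilde O(1)$ such that*
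$$\mathbb Q_w\big[1-\cos\big(\xi\,p(w)(V-w)\big)\big]\ge a\xi^2\qquad\text{for all }|\xi|\le R.$$

*Proof.* **A tilt with enough variance.** By concavity, $\mu(s')\le I(s)+s'\mu'(s)$ for all $s,s'>0$. Also $\mu'(s)\le\mu(s)/s\to0$. So $I(\infty)\ge\mu(\infty)=-\log\mathbb P(V=0)=\infty$. Since $1/(s\log^2s)$ is integrable at infinity, there are arbitrarily large $s$ with $-s^2\mu''(s)\ge(\log s)^{-2}$.

Fix such an $s$, and put $\ell=\mu(s)+\log s$, which is $s^{o(1)}$. Let $U,U'$ be independent copies of $sV$ under $\mathbb Q_{\mu(s)/s}$. Then $(U-U')^2$ has mean at least $2\ell^{-2}$, and $U$ exceeds $\ell+x$ with probability at most $e^{-x}$. So the event $\{\max(U,U')>2\ell\}$ contributes $O(\ell^2e^{-\ell})$ to that mean. It follows that, for large $s$, the event
$$\Omega=\{|U-U'|\ge1/\ell,\ \max(U,U')\le2\ell\}$$
has probability at least $\ell^{-4}/5$.

**Varying the tilt.** Let $p$ range over $[s,s(1+1/\ell)]$, and let $w=\mu(p)/p$. On $\{sV\le2\ell\}$, the density of $\mathbb Q_w$ with respect to $\mathbb Q_{\mu(s)/s}$ is at least $e^{-2}$. The number $y=sw$ ranges over an interval $J\subset(0,\ell]$, whose length is at least $I(s)/(\ell+1)\ge1/\ell$ for large $s$.

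Put $\eta=\ell^{-5}$. Given a pair $(U,U')$ in $\Omega$, call $y\in J$ *bad* if there are $\tau\in(0,2R]$ and integers $j,j'$ with
$$|\tau(U-y)-2\pi j|<\eta\tau,\qquad|\tau(U'-y)-2\pi j'|<\eta\tau.$$
In that case $|j|,|j'|\le R\ell$. Also $j\ne j'$, since otherwise $|U-U'|<2\eta$. Eliminating $\tau$ gives
$$|(j-j')y+j'U-jU'|\le2R\ell\eta.$$
So the bad values lie in at most $9R^2\ell^2$ intervals of length at most $4R\ell\eta$. Their total length is at most $36R^3\ell^{-2}\le|J|/2$.

By Fubini's theorem, there is $y\in J$ such that, with probability at least $\ell^{-4}/10$, the event $\Omega$ occurs and $y$ is not bad. Take the corresponding $w$ and $p$.

For $0<\xi\le R$ we have $\xi p(V-w)=\tau(sV-y)$, where $\tau=\xi p/s\in[\xi,2R]$. Apply the inequality $1-\cos x\ge\frac2{\pi^2}\operatorname{dist}(x,2\pi\mathbb Z)^2$ to two independent copies of $V$. This yields
$$2\,\mathbb Q_w\big[1-\cos\big(\xi p(V-w)\big)\big]\ge e^{-4}\cdot\frac{\ell^{-4}}{10}\cdot\frac2{\pi^2}\,\eta^2\xi^2.$$
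We may therefore take $a=c\ell^{-14}$. Since $s\le p=\tilde O(w^{-1})$, we have $\ell=\tilde O(1)$, as required. ∎

## Appendix B. The action for a logarithmic penalty

**Proposition B.1.** *Suppose $\mu(s)=\alpha\log s+O(1)$ with $\alpha>0$, and let $\delta$ be small. The following hold as $E\downarrow0$.*

**(1)** *$A_\delta$ is convex on $(0,\delta^2]$, and*
$$A_\delta(E)\sim\frac{\pi\alpha\log(1/E)}{\sqrt E},\qquad A_\delta'(E)\sim-\frac{A_\delta(E)}{2E},\qquad A_\delta''(E)\sim\frac{3A_\delta(E)}{4E^2}.$$

**(2)** *If $\mu(s)=\alpha\log(\kappa s)+O(1/s)$, then $A(E)-A_{\alpha,\kappa}(E)$ has a finite limit.*

**(3)** *With $\Lambda=\log(\alpha\kappa/E)$,*
$$A_{\alpha,\kappa}(E)=\frac{\pi\alpha}{\sqrt E}\big(\Lambda+\log\Lambda-\log4+o(1)\big).$$

*Proof.* **(1)** We have $\mathbb Q_w[e^{pV/2}]=e^{\mu(p)-\mu(p/2)}=O(1)$, so $p\mu'(p)$ and $p^2\mu''(p)$ are bounded. Also $pw=\mu(p)\sim\alpha\log(1/w)$. Hence $m\sim w$ and $m'\to1$. By Lemma A.1 and (A.1),
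$$p^{(k)}(w)\sim(-1)^kk!\,\alpha\log(1/w)\,w^{-k-1}\qquad(k=0,1,2).$$
In particular $p''>0$ near $0$, which gives convexity. Now differentiate $A_\delta$ under the integral, substitute $z=y\sqrt E$, and use dominated convergence. The integrals $\int_{\mathbb R}(1+y^2)^{-k-1}dy$ equal $\pi$, $\pi/2$ and $3\pi/8$.

**(2)** For small $w$, the set $\{s:\alpha\log(\kappa s)>ws\}$ is an interval $(p_-(w),p_+(w))$, with $p_-$ bounded. As in (3.1),
$$A_{\alpha,\kappa}(E)=\int_{-\delta}^\delta p_+(z^2+E)\,dz+\text{constant}+o(1).\tag{B.1}$$
Both $p(w)$ and $p_+(w)$ exceed $2\alpha/w$. Beyond that point, the function $s\mapsto\alpha\log(\kappa s)-ws$ has derivative at most $-w/2$. It vanishes at $p_+(w)$, and it is $O(1/p(w))=O(w)$ at $p(w)$. So $p-p_+$ is bounded near $0$. The claim follows from (3.1), (B.1) and dominated convergence.

**(3)** We can write $p_+(w)=\frac\alpha w\,y(\log(\alpha\kappa/w))$, where $y(x)>1$ solves $y-\log y=x$. The function $y$ is Lipschitz on $[2,\infty)$, and $y(x)=x+\log x+o(1)$ as $x\to\infty$. Substituting $z=\sqrt E\tan\vartheta$ turns the integral in (B.1) into
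$$\frac\alpha{\sqrt E}\int y(\Lambda+\log\cos^2\vartheta)\,d\vartheta ,$$
taken over $(-\pi/2,\pi/2)$ minus a set of length $O(\sqrt E)$. The difference $y(\Lambda+\log\cos^2\vartheta)-y(\Lambda)$ tends to $\log\cos^2\vartheta$, and it is dominated by $C|\log\cos\vartheta|$. Finally, $\int_{-\pi/2}^{\pi/2}\log\cos^2\vartheta\,d\vartheta=-\pi\log4$. ∎
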